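# Optimal data-driven recovery of vector localized waves and parameters for the Manakov system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pu and Chen observed numerically that an improved physics-informed neural network (IPINN) with weight decay can learn the two coefficients of the Manakov system from initial and Dirichlet samples alone. We determine the best possible accuracy for this problem. Consider analytic waves satisfying a generic condition at the corners of the observation window, and $N$ samples with Gaussian noise of size $\sigma$. The minimax error has exact order $\sigma(\log N)^{7/4}/\sqrt N$, for each coefficient and for the wave. A tanh network with weight decay and fixed hidden layers attains this rate, and training all layers costs at most a further factor $(\log N)^{1/2}$. The proof rests on a deterministic estimate: for functions bounded near the window in the complex domain, a loss of size $\varepsilon^2$ forces an error $O(\varepsilon|\log\varepsilon|^{7/4})$. The exponent $7/4$ is sharp even among exact solutions. If the network is unconstrained, the loss has infimum zero on an open set of wrong coefficients.

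*Key words: vector localized waves, parameter discovery, Manakov system, improved PINN, minimax rate*

## 1 Introduction

Solitons, breathers and rogue waves (RWs) are the basic localized structures of nonlinear dispersive media. When two polarizations interact, the standard model is the Manakov system [1]. Darboux transformations give many of its explicit solutions, including vector RWs and their interactions with solitons and breathers [2,3].

Physics-informed neural networks (PINNs) fit a network to measurements and to a differential equation at the same time, and can treat the coefficients of the equation as trainable [4]. Pu and Chen [6] combined this method with the adaptive slopes of Jagtap, Kawaguchi and Karniadakis [5], and applied it to

$$\mathrm i q_{rt}+\lambda_1q_{rxx}+\lambda_2(|q_1|^2+|q_2|^2)q_r=0,\qquad r=1,2. \tag{1.1}$$

Their only data are initial and Dirichlet values. For known $\lambda=(\lambda_1,\lambda_2)$ they recovered eight vector localized waves. For unknown $\lambda$ they reported coefficient errors between 29% and 63% without weight decay, and between 0.16% and 13% with it. They gave no error bound. It is not obvious that such data say anything about $\lambda$, because initial and Dirichlet values are exactly what one prescribes when solving (1.1) with given coefficients.

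Related work has concentrated on other kinds of data. Alejo et al. [7] bounded the forward error of PINNs for nonlinear Schrödinger equations on the line. Doumèche, Biau and Boyer [8] showed that a ridge penalty prevents overfitting of PINN losses. Zhang and Tao [9] documented that an accurate field can accompany a wrong coefficient. Webb and Cartis [10] computed coefficients almost to machine precision from noise-free interior samples. The closest statistical results are those of Sun, Mukherjee and Atchadé [11] and of Atchadé and Mukherjee [12]. The latter obtain the rate $N^{-1/2}$ with a debiased PINN, from observations spread over the whole domain. Uniqueness theorems for boundary observations, such as [13], use both Dirichlet and Neumann traces. None of these results covers the data of [6].

We solve the problem posed in [6] at the level of rates. For analytic waves, **the optimal error from $N$ noisy initial-boundary samples has order $\sigma(\log N)^{7/4}/\sqrt N$, and a regularized network attains it** (Theorem 4). In particular, the rate $N^{-1/2}$ of [12] is impossible with these data.

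The exponent has a simple origin. Changing $\lambda$ by $\mu$ makes the initial and boundary values incompatible at the corners. Flyer and Fornberg [14] studied the singularities that such an incompatibility creates in dispersive equations. Here it excites the $k$th sine mode with amplitude $|\mu|k^{-3}$ and time frequency of order $k^2$. A function bounded by $e^n$ in a complex neighbourhood cannot carry frequencies much above $n$. So the modes with $k\approx\sqrt n$ must be cancelled by changing the data. The cost of doing this is their $H^{-1}$ norm, which is $|\mu|n^{-7/4}$.

Section 2 describes the data, the network and the algorithm. Section 3 bounds the error by the loss, and Section 4 shows that this bound is sharp. Section 5 treats parameter discovery with and without regularization, and Section 6 concludes.

## 2 Methodology

After translating the variables and rescaling $x$, which multiplies $\lambda_1$ by a known constant, the window is $\Omega=[0,\pi]\times[0,T]$. Let $\Gamma$ be the union of its initial edge and its two lateral edges.

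Put $U=(\operatorname{Re}q_1,\operatorname{Im}q_1,\operatorname{Re}q_2,\operatorname{Im}q_2)^{\mathsf T}$. Let $J$ be the real matrix of multiplication by $\mathrm i$, so $J^{\mathsf T}=-J$ and $J^2=-I$. With $\mathcal N(U)=(U^{\mathsf T}U)U$, the residual of (1.1) for coefficients $\nu$ is

$$\mathcal F_\nu(U)=U_t-J\big(\nu_1U_{xx}+\nu_2\mathcal N(U)\big).$$

For a solution of $\mathcal F_\lambda(U)=0$ and $\mu\in\mathbb R^2$, define

$$F_\mu=J\big(\mu_1U_{xx}+\mu_2\mathcal N(U)\big),\qquad B=\lambda_2J\mathcal N'(U),\qquad \mathcal LW=W_t-\lambda_1JW_{xx}-BW.$$

Then, for $|\mu|,|W|\le1$,

$$\mathcal F_{\lambda+\mu}(U+W)=\mathcal LW-F_\mu+Q,\qquad |Q|\le C(|\mu|+|W|)(|W|+|W_{xx}|). \tag{2.1}$$

**• Waves.** Let

$$X_\rho=(-\rho,\pi+\rho)+\mathrm i(-\rho,\rho),\qquad D_\rho=(-\rho,T+\rho)+\mathrm i(-\rho,\rho),\qquad \Omega_\rho=X_\rho\times D_\rho,$$

and write $|W|_\rho=\sup_{\Omega_\rho}|W|$. The class $\mathcal W(\rho,M)$ consists of the pairs $(U,\lambda)$ such that:

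- $U$ is real on $\Omega$, holomorphic on $\Omega_\rho$, and $\mathcal F_\lambda(U)=0$;
- $|U|_\rho\le M$, $|\lambda|\le M$ and $\lambda_1\ge1/M$;
- the following *corner condition* holds:

$$|F_\mu(0,0)|^2+|F_\mu(\pi,0)|^2\ge M^{-2}|\mu|^2\qquad\text{for all }\mu\in\mathbb R^2. \tag{2.2}$$

Condition (2.2) is the usual linear independence criterion for identifiability (see [15]), imposed at the two corners. Some condition is needed, since a plane wave $q=q_0e^{\mathrm i(kx-\omega t)}$ solves (1.1) for a whole line of coefficients. We check (2.2) for the waves of [6] in Section 5.3.

**• Data.** We observe

$$U^j=U(z_j)+\sigma\xi_j,\qquad z_j\in\Gamma,\quad j=1,\dots,N,\qquad N^{-1}\le\sigma\le1,$$

where the $\xi_j$ are independent standard Gaussian vectors in $\mathbb R^4$. The residual is evaluated at $N_f$ collocation points in $\Omega$.

Give $\Omega$ its uniform probability measure, and give $\Gamma$ a probability measure with constant positive density on each edge. We assume that both point sets have discrepancy at most $N^{-1/4}$. That is, the fraction of points in any subinterval of an edge, or in any axis-parallel rectangle of $\Omega$, is within $N^{-1/4}$ of its measure. For $N_f\ge N$ and large $N$, regular grids qualify, and so do independent samples with probability tending to one. We regard the points as fixed.

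The $L^2$ norms for the two measures are $\|\cdot\|_\Gamma$ and $\|\cdot\|_\Omega$. Their empirical versions are $\|\cdot\|_N$ and $\|\cdot\|_f$. The norm of $L^2(0,\pi)$ is $\|\cdot\|$, and $\|W\|_{\infty,2}=\max_{0\le t\le T}\|W(t)\|$. Constants $C,c>0$ may depend on $\rho,M,T$, the edge densities, and the depth and fixed exponents chosen below. They never depend on $N$ or $\sigma$.

**• Network and loss.** The network is $\hat U=\mathbf w\varphi(x,t)$, where $\mathbf w\in\mathbb R^{4\times d}$ and $\varphi$ is the output of $\ell\ge1$ hidden layers of width $d$. A hidden layer maps $y$ to $\big(\tanh(\alpha_i(\mathbf Wy+\mathbf b)_i)\big)_i$, with adaptive slopes $\alpha_i$. We use the regularized loss of [6]:

$$Loss=\frac1N\sum_{j=1}^N|\hat U(z_j)-U^j|^2+\|\mathcal F_\nu(\hat U)\|_f^2+Loss_a+\frac\beta2\Big(|\mathbf w|^2+\sum_{\text{hidden}}|\mathbf W|^2\Big). \tag{2.3}$$

The matrix norms here are Frobenius norms. We need only two properties of the slope recovery term $Loss_a$. It lies in $(0,1/N_a]$ for positive slopes, where $N_a$ is a hyperparameter, and it tends to zero as the slopes tend to infinity.

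Hidden parameters are *admissible* if the slopes lie in $[1,2]$, the biases lie in $[-1,1]$, and the absolute row sums of $\mathbf W$ are at most $s_0$ in the first layer and at most $1$ in the others.

The *grid configuration* is the following admissible choice. All slopes equal one, and the layers after the first have $\mathbf W=I$ and $\mathbf b=0$. The first-layer triples of two weights and a bias run through the tensor grid of $(m+1)^3$ Chebyshev points in $[-s_0/2,s_0/2]^3$, where $m=\lceil C_0\log N\rceil$. Any remaining triples are zero. The constants $s_0,C_0,C_1$ come from Lemma 2.

> **Algorithm: IPINN with bounded hidden layers and weight decay.**
>
> **Step 1.** Take data and collocation points as above.
>
> **Step 2.** Fix $\ell$, and choose a width $d$ with $(m+1)^3\le d\le N$.
>
> **Step 3.** Fix the hidden layers at the grid configuration (*variant I*), or train them over the admissible set (*variant II*).
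>
> **Step 4.** Form (2.3) with $N_a\ge N^3$ and $\beta=N^{-b}$, for a fixed $b\ge2C_1+5$.
>
> **Step 5.** Minimize over the network and over $|\nu|\le2M$. Return any measurable choice $(\hat U,\hat\lambda)$ whose loss is within $\sigma^2/N$ of the infimum.

**• Three tools.**

**Lemma 1.** *Let $E$ be $\Omega$ or an interval, and let $n\ge1$. Let $h$ be holomorphic and bounded by $H$ on a fixed complex neighbourhood of $E$. Put $\eta=e^{-n}H$.*

1. *There is a polynomial $p$ of degree at most $Cn$ with $\|h-p\|_{C^2(E)}\le C\eta$. The moduli of its coefficients sum to at most $e^{Cn}H$, and $p$ is real if $h$ is.*
2. *Derivatives along $E$ of order $j\le2$ satisfy*
$$\sup_E|\partial^jh|\le Cn^{2j}\big(\sup_E|h|+\eta\big)\le Cn^{2j+2}\big(\|h\|_{L^2(E)}+\eta\big).$$
3. *Let $E$ be $\Omega$ or an edge of $\Gamma$. If $n=O(\log N)$ and $N$ is large, then each of the integral and empirical $L^2$ norms of $h$ is at most twice the other plus $\eta$.*

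*Proof.* The Chebyshev coefficients of $h$ decay geometrically [16, Ch. 8], and truncation gives (1). For (2), apply to $p$ Markov's inequality $\|\partial p\|_\infty\le Cn^2\|p\|_\infty$ and Nikolskii's inequality $\|p\|_\infty\le Cn^{\dim E}\|p\|_{L^2}$. For (3), the Koksma–Hlawka inequality [17] bounds the quadrature error for $|h|^2$ by the discrepancy times the variation. By (2), this is at most $CN^{-1/4}n^{12}(\|h\|_{L^2}+\eta)^2$, and $N^{-1/4}n^{12}\to0$. ∎

The next lemma uses Mhaskar's device of obtaining monomials by differentiating a neuron with respect to its weights [18].

**Lemma 2.** *There are $s_0,C_0,C_1>0$ such that, for large $N$:*

1. *For all admissible hidden parameters, each $\varphi_i$ is holomorphic on $\Omega_\rho$ and $|\varphi_i|_\rho\le1$.*
2. *In the grid configuration, every holomorphic $V$ that is real on $\Omega$ and has $|V|_\rho\le M$ admits weights $\mathbf w^\circ$ with $|\mathbf w^\circ|\le N^{C_1}$ and $\|\mathbf w^\circ\varphi-V\|_{C^2(\Omega)}\le N^{-2}$.*

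*Proof.* For $|\operatorname{Im}z|\le\pi/4$ we have $|\tanh z|\le1$ and $|\operatorname{Im}\tanh z|\le2|\operatorname{Im}z|$. By induction, all arguments of tanh have imaginary part at most $4^\ell s_0\rho$. This gives (1) for small $s_0$.

In the grid configuration the neurons are $g(y_1x+y_2t+y_3)$, where $y$ is a grid point and $g=\sum g_kz^k$ is the $\ell$-fold iterate of tanh. The Taylor coefficients of an iterate of tan dominate those of tan. Hence $|g_k|\ge(2/\pi)^{k+1}$ for odd $k$.

For small $s_0$ and $(x,t)\in\Omega_\rho$, the function $y\mapsto g(y_1x+y_2t+y_3)$ is holomorphic and bounded by one on the polydisc of radius $10s_0$. So its Chebyshev interpolant is within $Ce^{-m}$ of it on the polydisc of radius $s_0/2$. There the Lagrange basis polynomials are at most $e^{Cm}$.

Given $i+j\le k_0$, choose $l\in\{0,1\}$ so that $k=i+j+l$ is odd. The Taylor coefficient of $y_1^iy_2^jy_3^l$ is $g_k\frac{k!}{i!j!}x^it^j$. Compare it with the same coefficient of the interpolant, using Cauchy's estimate. This shows that $x^it^j$ is within $e^{Ck_0-m}$, on $\Omega_\rho$, of a real combination of neurons with coefficients at most $e^{C(k_0+m)}$.

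Apply this to the polynomial from Lemma 1(1) with $n=3\log N$. Its degree is $k_0=O(\log N)$. Taking $C_0$ and then $C_1$ large gives (2). ∎

Let $\mathcal H=H^2(0,\pi)\cap H_0^1(0,\pi)$ and $A=\lambda_1J\partial_x^2$ with domain $\mathcal H$. The operator $A$ is skew-adjoint. For $g\in C^1([0,T];L^2)$, integration by parts gives

$$A\int_0^te^{(t-s)A}g(s)\,ds=e^{tA}g(0)-g(t)+\int_0^te^{(t-s)A}g'(s)\,ds. \tag{2.4}$$

**Lemma 3.** *Let $|\nu|\le2M$ and $\nu_1\ge1/(2M)$, and let $V$ lie in a fixed bounded subset of $C([0,T];H^2)$. If $\eta=\|v_0\|_{\mathcal H}+\|g\|_{C^1([0,T];L^2)}$ is small, then*

$$v_t=\nu_1Jv_{xx}+\nu_2J\big(\mathcal N(V+v)-\mathcal N(V)\big)+g,\qquad v(0)=v_0,$$

*has a unique solution in $C([0,T];\mathcal H)\cap C^1([0,T];L^2)$, and $\|v(t)\|_{H^2}\le C\eta$.*

*Proof.* Since $H^2$ is an algebra, the nonlinear term is locally Lipschitz on $\mathcal H$, and it vanishes at $v=0$. By (2.4), with $\nu_1$ in place of $\lambda_1$, the Duhamel integral of $g$ is $O(\eta)$ in $C([0,T];\mathcal H)$. Contraction gives a unique local solution. While $\|v\|_{H^2}\le1$, Gronwall's inequality gives $\|v\|_{H^2}\le C\eta$. For small $\eta$ the solution therefore extends to $T$. ∎

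Finally, let $e_k=\sqrt{2/\pi}\sin kx$, let $v_k$ denote sine coefficients, and let $P_K$ project onto the modes $k\le K$. Put

$$\|v\|_{-1}^2=\sum_kk^{-2}|v_k|^2,\qquad \|v\|_*=\sup_kk^3|v_k|.$$

Multiplication by $B(\cdot,t)$ has matrix $B_{kj}=\hat B_{k-j}-\hat B_{k+j}$, where

$$\hat B_l=\frac1\pi\int_0^\pi B\cos lx\,dx=\frac{(-1)^lB_x(\pi,t)-B_x(0,t)}{\pi l^2}+O(l^{-4})\qquad(l\ne0).$$

Since $k-j$ and $k+j$ have the same parity,

$$|B_{kj}|\le C(1+|k-j|)^{-2},\qquad\text{and}\qquad |B_{kj}|\le Cjk^{-3}\ \text{ for }j\le k/2. \tag{2.5}$$

It follows that $B$ is bounded for $\|\cdot\|_*$. It is also bounded on $L^2$ and on $\mathcal H$, and, by duality with $H_0^1$, for $\|\cdot\|_{-1}$.

## 3 Data-driven vector localized waves with unknown parameters

The following theorem turns a loss value into an error bound. It does not depend on how $\hat U$ was obtained.

**Theorem 1.** *Let $(U,\lambda)\in\mathcal W(\rho,M)$ and $|\nu|\le2M$. Let $\hat U$ be real on $\Omega$ and holomorphic on $\Omega_\rho$. Suppose that $n\ge1$ and*

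$$|\hat U|_\rho\le e^n,\qquad \|\hat U-U\|_\Gamma+\|\mathcal F_\nu(\hat U)\|_\Omega\le\varepsilon,\qquad e^{-n}\le\varepsilon\le cn^{-12}.$$

*Then*

$$|\nu-\lambda|+\|\hat U-U\|_{\infty,2}\le Cn^{7/4}\varepsilon.$$

*In particular, if $|\hat U|_\rho$ is at most a fixed power of $1/\varepsilon$, the error is $O(\varepsilon|\log\varepsilon|^{7/4})$.*

### 3.1 The linearized system

**Proposition 1.** *Let $(U,\lambda)\in\mathcal W(\rho,M)$, $\mu\in\mathbb R^2$ and $n\ge1$. For $W$ bounded and holomorphic on $\Omega_\rho$, put*

$$\varepsilon=\|W\|_\Gamma+\|\mathcal LW-F_\mu\|_\Omega+e^{-n}|W|_\rho.$$

*Then $|\mu|\le Cn^{7/4}\varepsilon$ and $\|W\|_{\infty,2}\le C(|\mu|+n\varepsilon)$.*

*Proof.* Write $F=F_\mu$ and $R=\mathcal LW-F$. Let $Z$ solve $Z'=AZ+BZ+F$ with $Z(0)=0$. By (2.4) and Gronwall's inequality,

$$\|Z(t)\|_{\mathcal H}+\|Z'(t)\|\le C|\mu|.$$

*Step 1: $Y=W-Z$ is small in $H^{-1}$.* This is the classical regularity for $L^2$ Dirichlet data [19], and we include the short argument. The coefficients of $Y$ satisfy

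$$Y_k'=-\lambda_1k^2JY_k+\lambda_1k\sqrt{2/\pi}\,J\big(W(0,t)-(-1)^kW(\pi,t)\big)+(BY+R)_k.$$

The functions $e^{\pm\mathrm i\lambda_1k^2t}$ are orthogonal on each interval of length $2\pi/\lambda_1$. Bessel's inequality therefore gives

$$\sum_k\Big|\int_0^te^{\lambda_1k^2Js}g(s)\,ds\Big|^2\le C\|g\|^2_{L^2(0,T)}.$$

Divide the equation for $Y_k$ by $k$, and use Duhamel's formula and Gronwall's inequality. We obtain

$$\|Y(t)\|_{-1}\le C\varepsilon\qquad(0\le t\le T). \tag{3.1}$$

*Step 2: $Z'$ keeps its high modes.* Fix an even smooth $\psi$ with $0\le\psi\le1$, supported in $1\le|s|\le4$ and equal to one on $2\le|s|\le3$. For a large integer $K$, let $\Pi$ multiply the $k$th mode by $\psi(k^2/K^2)$. By (2.5) and Schur's test,

$$\|[\Pi,B]\|\le C\sum_{l\ge1}l^{-2}\min(1,l/K)\le CK^{-1}\log K.$$

Differentiating Duhamel's formula for $Z$ shows that $\zeta=Z'+A^{-1}F_t$ is a mild solution of

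$$\zeta'=(A+B)\zeta+g,\qquad g=B_tZ-BA^{-1}F_t+A^{-1}F_{tt}.$$

Both $g$ and $\zeta-Z'$ are $O(|\mu|)$ in $\mathcal H$, so their images under $\Pi$ are $O(|\mu|K^{-2})$ in $L^2$. Hence

$$(\Pi\zeta)'=(A+B)\Pi\zeta+O(|\mu|K^{-1}\log K).$$

Put $t_0=T/2$. Since $Z'(0)=F(0)$, the energy estimate gives

$$\|\Pi Z'(t_0)\|\ge c\|\Pi F(0)\|-C|\mu|K^{-1}\log K.$$

The $k$th coefficient of $F(0)$ is

$$\sqrt{2/\pi}\,k^{-1}\big(F(0,0)-(-1)^kF(\pi,0)\big)+O(|\mu|k^{-3}).$$

Pairing consecutive $k$ and using (2.2), we conclude that for large $K$

$$\|\Pi Z'(t_0)\|\ge c|\mu|K^{-1/2}. \tag{3.2}$$

*Step 3: a time filter separates $Z$ from $W$.* Put $\Lambda=\lambda_1K^2$ and $a=\frac12\min(1,T,\rho)$, and define

$$\Phi_0(s)=\frac1{2\pi}\int\psi(\omega)e^{-\mathrm i\omega s}d\omega,\qquad \Phi(s)=\Lambda\Phi_0(\Lambda s)e^{-\Lambda s^2},\qquad \mathcal I(V)=\int_{-a}^a\Phi(s)V_t(t_0+s)\,ds.$$

Fourier inversion gives $\int_{\mathbb R}\Lambda\Phi_0(\Lambda s)e^{sA}ds=\Pi$. Since $\Phi_0$ is a Schwartz function, inserting the Gaussian and truncating to $[-a,a]$ changes this kernel by $O(\Lambda^{-1})$ in $L^1$. Also $\int|s\Phi(s)|\,ds\le C\Lambda^{-1}$, and Duhamel's formula gives $Z'(t_0+s)=e^{sA}Z'(t_0)+O(|s||\mu|)$. Therefore

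$$\|\mathcal I(Z)-\Pi Z'(t_0)\|\le C|\mu|\Lambda^{-1}.$$

Integration by parts and (3.1) give $\|\mathcal I(Y)\|_{-1}\le C\Lambda\varepsilon$.

To estimate $\mathcal I(W)$, split $\psi$ into its parts on $\omega>0$ and $\omega<0$. The kernel for the first part is at most $C\Lambda e^{-\Lambda|\operatorname{Im}s|}|e^{-\Lambda s^2}|$ in the lower half-plane. Replace $[-a,a]$ by the other three sides of the rectangle of height $a/2$ below it. On these sides the kernel is at most $C\Lambda e^{-c\Lambda}$. The second part is treated in the upper half-plane. Thus

$$\|\mathcal I(W)\|\le C\Lambda e^{-c\Lambda}|W|_\rho.$$

Choose $K=\lceil C'\sqrt n\,\rceil$, with $C'$ so large that $c\Lambda\ge n$ and (3.2) holds. Apply $P_{2K}$ to $\mathcal I(Z)=\mathcal I(W)-\mathcal I(Y)$. Since $P_{2K}\Pi=\Pi$ and $\|P_{2K}v\|\le2K\|v\|_{-1}$,

$$c|\mu|K^{-1/2}\le C|\mu|K^{-2}+CK^3\varepsilon.$$

For large $C'$ this gives $|\mu|\le CK^{7/2}\varepsilon\le Cn^{7/4}\varepsilon$.

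*Step 4: the wave.* Let $S=\|W\|_{\infty,2}$. Lemma 1(2), applied to the functions $t\mapsto\langle W(t),v\rangle$ with $\|v\|=1$, gives $\|W_t\|_{\infty,2}\le Cn^2(S+\varepsilon)$. Applied to $R$ on $\Omega_{\rho/2}$, it gives $\sup_\Omega|R|\le C(n^2\varepsilon+|\mu|)$. The equation for $W$ then yields

$$\|Y_{xx}(t)\|\le C(n^2S+n^2\varepsilon+|\mu|).$$

The mean-zero primitive of $Y(t)$ has $L^2$ norm $\|Y(t)\|_{-1}$. The interpolation inequality for its first derivative reads

$$\|Y\|\le C\big(h^{-1}\|Y\|_{-1}+h^2\|Y_{xx}\|\big),\qquad0<h\le1.$$

Taking $h=c/n$ with $c$ small gives $S\le\frac12S+C(|\mu|+n\varepsilon)$. ∎

### 3.2 The nonlinear system

*Proof of Theorem 1.* Put $W=\hat U-U$, $\mu=\nu-\lambda$ and $R=\mathcal F_\nu(\hat U)$. Then $|R|_{\rho/2}\le Ce^{3n}$. Apply Lemma 1(2) with $4n$ in place of $n$. It shows that $R$ and $R_t$ are $O(n^6\varepsilon)$ on $\Omega$. The same bound holds for $W$ and its first two derivatives along each edge of $\Gamma$.

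At a corner, both $W_t$ and $W_{xx}$ are derivatives along edges. So the identity

$$F_\mu=W_t-\nu_1JW_{xx}-\nu_2J\big(\mathcal N(U+W)-\mathcal N(U)\big)-R$$

and (2.2) give $|\mu|\le Cn^6\varepsilon$. In particular $\nu_1\ge1/(2M)$.

Let $G$ be affine in $x$ and equal to $W$ at $x=0,\pi$. Then $v=W-G$ satisfies the equation of Lemma 3, with $V=U+G$ and

$$g=F_\mu+R-G_t+\nu_2J\big(\mathcal N(U+G)-\mathcal N(U)\big).$$

Here $\eta\le Cn^6\varepsilon$, so $\|W(t)\|_{H^2}\le Cn^6\varepsilon$. By (2.1),

$$\|\mathcal LW-F_\mu\|_\Omega\le\varepsilon+Cn^{12}\varepsilon^2\le C\varepsilon.$$

Proposition 1, with $2n$ in place of $n$, completes the proof. ∎

## 4 Vector waves with nearly identical initial-boundary data

In this section we fix $(U,\lambda)\in\mathcal W(4\rho,M/2)$ and a unit vector $\mu\in\mathbb R^2$, and write $F=F_\mu$. Constants may also depend on these choices. The bounds on $B$ from Section 2 hold uniformly for $t\in D_{3\rho}$.

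**Theorem 2.** *For every small $\varepsilon>0$ there is an exact solution $(\tilde U,\lambda+\delta\mu)\in\mathcal W(\rho,M)$ with*

$$\|\tilde U-U\|_\Gamma\le\varepsilon,\qquad \delta\asymp\varepsilon|\log\varepsilon|^{7/4},\qquad \|\tilde U-U\|_\Omega\ge c\delta.$$

Thus Theorem 1 is sharp at every such wave and in every direction of the coefficient plane.

### 4.1 Holomorphic solutions of the linearized system

The Schrödinger flow is ill-posed in imaginary time. The Lyapunov–Perron method nevertheless gives holomorphic solutions, because the spectrum of $A$ has large gaps.

**Lemma 4.** *Let $K$ be a large integer, $\Lambda=\lambda_1(K+\frac12)^2$ and $t_0\in[0,T]$. Let $\|\cdot\|_\bullet$ be either $\|\cdot\|$ or $\|\cdot\|_*$. Suppose that $R:D_{3\rho}\to L^2$ is bounded and holomorphic, that $a=P_Ka$, and that*

$$\|a\|_\bullet\le\eta,\qquad\|R(t_0+\mathrm iy)\|_\bullet\le\eta e^{\Lambda|y|}\quad(|y|<3\rho).$$

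*Then there is a holomorphic $z:D_{3\rho}\to\mathcal H$ with $\mathcal Lz=R$, $P_Kz(t_0)=a$, and*

$$\|(I-P_K)z(t_0)\|_\bullet\le C\eta/K,\qquad\sup_{D_{2\rho}}\|z\|_{H^2}\le C\Big(\eta e^{3\rho\Lambda}+\sup_{D_{3\rho}}\|R\|\Big).$$

*Proof.* First consider the finite system $z'=Az+P_{K'}(Bz+R)$ on the modes $k\le K'$, where $K'>K$. The function $\zeta(y)=z(t_0+\mathrm iy)$ should solve

$$\zeta'=\mathrm iA\zeta+g,\qquad g=\mathrm iP_{K'}(B\zeta+R).$$

The operator $\mathrm iA$ is self-adjoint, with eigenvalues $\alpha=\pm\lambda_1k^2$ on the $k$th mode, and $\big||\alpha|-\Lambda\big|\ge\lambda_1K$. For each eigencomponent we impose

$$\zeta_\alpha(y)=e^{\alpha y}a_\alpha+\int_{y_\alpha}^ye^{\alpha(y-s)}g_\alpha(s)\,ds,$$

where $y_\alpha=0$ if $k\le K$, and $y_\alpha=3\rho\operatorname{sign}\alpha$ otherwise. For $s$ between $y_\alpha$ and $y$,

$$e^{-\Lambda|y|}e^{\alpha(y-s)}e^{\Lambda|s|}\le e^{-\lambda_1K|y-s|}.$$

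By Minkowski's inequality, the integral operator has norm at most $2/(\lambda_1K)$ for the norm $\sup_ye^{-\Lambda|y|}\|\zeta(y)\|_\bullet$. For large $K$, contraction gives a solution of norm at most $C\eta$. Its part with $k>K$ has norm at most $C\eta/K$.

A finite linear system extends holomorphically to $D_{3\rho}$. The energy estimate along horizontal lines bounds $\|z\|$ there by $C(\eta e^{3\rho\Lambda}+\sup\|R\|)$, uniformly in $K'$. By Montel's theorem, a subsequence converges coefficientwise, as $K'\to\infty$, to a holomorphic $L^2$-valued $z$ with the same bounds. The limit satisfies $Az=z'-Bz-R$ coefficientwise. Hence $z$ is holomorphic with values in $\mathcal H$, and Cauchy's estimate gives the $H^2$ bound. ∎

### 4.2 A linear wave with small trace

**Proposition 2.** *For every large integer $K$ there is a holomorphic $W:D_{2\rho}\to H^2(0,\pi)$, real for real $t$, with*

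$$\mathcal LW=F,\qquad\|W\|_\Gamma\le CK^{-7/2},\qquad\sup_{D_{2\rho}}\|W\|_{H^2}\le e^{CK^2}.$$

*Proof.* Start from $f=-A^{-1}F$. It is smooth in $x$, holomorphic in $t$, and zero at $x=0,\pi$. We cancel $f(\cdot,0)$ in three frequency ranges. Short pulses remove the highest modes, damped oscillations remove the middle modes, and Lemma 4 removes the low modes. Put $\kappa=K^{7/6}$ and $K_1=K^{5/4}$.

**• Corner pulses.** Let $\Xi=(I+J)/\sqrt2$, so that $\Xi^2=J$ and $|e^{-s\Xi}v|=e^{-s/\sqrt2}|v|$. By Vandermonde's determinant, there are $c_1,\dots,c_5$ such that $\sum_jc_jj^{2l}$ equals $1$ for $l=1$ and $0$ for $l=0,2,3,4$. Define

$$p(x,t)=\frac1{\lambda_1\kappa^2}\sum_{x_0\in\{0,\pi\}}\sum_{j=1}^5c_je^{-\lambda_1j^2\kappa^2t}e^{-j\kappa|x-x_0|\Xi}F(x_0,0).$$

Then $p_t=\lambda_1Jp_{xx}$, so

$$\|\mathcal Lp(t)\|\le C\kappa^{-5/2}e^{-\lambda_1\kappa^2t}. \tag{4.1}$$

The lateral traces of $p$ have $L^2(0,T)$ norm $O(\kappa^{-3})=O(K^{-7/2})$.

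Put $h=f(\cdot,0)-p(\cdot,0)$. Let $f_3$ be the cubic that vanishes at both ends and has the same second derivatives there as $f(\cdot,0)$, namely $JF(x_0,0)/\lambda_1$. The sine coefficients of $f(\cdot,0)-f_3$ are $O(k^{-5})$.

By the choice of the $c_j$, the derivatives of $f_3-p(\cdot,0)$ of orders $0,2,4,6,8$ are $O(e^{-\kappa})$ at both ends. Its third and ninth derivatives have $L^1$ norms $O(1)$ and $O(\kappa^6)$. Integrating by parts three or nine times gives

$$|h_k|\le C\big(\min\{k^{-3},\kappa^6k^{-9}\}+k^{-5}+e^{-\kappa}k^{-1}\big).$$

Since $\kappa^6K_1^{-17/2}=K^{-29/8}$, it follows that

$$|h_k|\le Ck^{-3}\quad(k\le K_1),\qquad\|(I-P_{K_1})h\|\le CK^{-7/2}. \tag{4.2}$$

**• Damped modes.** For $K<k\le K_1$ put $\omega_k=\lambda_1k^2$ and $\tau_k=(K/k)^4$. Then

$$K^{-1}\le\tau_k\le1,\qquad k\tau_k\ge K^{1/4},\qquad\omega_k\sqrt{\tau_k}=\lambda_1K^2. \tag{4.3}$$

We switch off the $k$th mode over a time of order $\tau_k$, using a WKB expansion. Let $J_\pm=(I\mp\mathrm iJ)/2$ project onto the eigenspaces $J=\pm\mathrm i$. A right inverse of $\mathrm i\omega_k+\lambda_1J\partial_x^2$ is

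$$S_kg(x)=\frac1{\mathrm i\lambda_1k}\int_0^x\sin k(x-y)\,J_+g(y)\,dy+\frac1{2\mathrm i\lambda_1k}\int_0^\pi e^{-k|x-y|}J_-g(y)\,dy.$$

On $C[0,\pi]$ its two terms have norms $O(k^{-1})$ and $O(k^{-2})$. Fix a smooth $\chi$ that equals one near $0$ and vanishes on $[T/4,\infty)$. Define

$$v_{k,0}=\chi(t/\tau_k)e_k(x)J_+h_k,\qquad v_{k,j+1}=S_k(\partial_t-B)v_{k,j},\qquad V_k=2\operatorname{Re}\Big(e^{-\mathrm i\omega_kt}\sum_{j=0}^{10}v_{k,j}\Big).$$

Each $v_{k,j}$ vanishes for $t\ge T\tau_k/4$. By induction on $j$, for every $l\ge0$,

$$|\partial_t^lv_{k,j}|+k^{-2}|\partial_t^l\partial_x^2v_{k,j}|\le C_lk^{-3}\tau_k^{-l}(k\tau_k)^{-j}. \tag{4.4}$$

*Residual.* The recursion telescopes to $\mathcal LV_k=2\operatorname{Re}\big(e^{-\mathrm i\omega_kt}(\partial_t-B)v_{k,10}\big)$. By (4.3) and (4.4),

$$\sum_k|\mathcal LV_k|\le CK\cdot K^{-5/2}\sum_{k>K}k^{-3}\le CK^{-7/2}. \tag{4.5}$$

*Initial values.* Since $\chi$ is constant near zero, $|v_{k,j}(x,0)|\le Ck^{-3-j}$. Use the identity $2\sin k(x-y)\sin ky=\cos k(x-2y)-\cos kx$, and integrate the first cosine by parts. This gives

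$$v_{k,1}(x,0)=\frac{\sqrt{2/\pi}}{2\mathrm i\lambda_1}\Big(J_+\int_0^xB(y,0)\,dy\Big)\frac{\cos kx}{k}J_+h_k+O(k^{-5}).$$

The matrix in parentheses does not depend on $k$. The cosines are orthogonal, and $\sum_{k>K}k^{-8}\le K^{-7}$. Hence

$$\Big\|\sum_kV_k(0)-(P_{K_1}-P_K)h\Big\|\le CK^{-7/2}. \tag{4.6}$$

*Lateral values.* At $x_0\in\{0,\pi\}$ the term $v_{k,0}$ vanishes. The remaining amplitude $g_k(t)=\sum_{j\ge1}v_{k,j}(x_0,t)$ satisfies $|g_k'|\le Ck^{-4}\tau_k^{-2}$. We use the Montgomery–Vaughan inequality [20]: for real frequencies separated by at least $\Delta$,

$$\int_0^s\Big|\sum_ka_ke^{-\mathrm i\omega_kt}\Big|^2dt\le(s+2\pi/\Delta)\sum_k|a_k|^2.$$

Consider a block $r<k\le\min(2r,K_1)$ with $K\le r<K_1$, and put $\tau=(K/r)^4$. In this block $\tau/16\le\tau_k\le\tau$ and $1/\Delta\le C/r\le C\tau$. Write $g_k(t)=-\int_t^{T\tau/4}g_k'(s)\,ds$ and apply Minkowski's inequality in $s$. This gives

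$$\Big\|\sum_{\text{block}}e^{-\mathrm i\omega_kt}g_k\Big\|_{L^2(0,T)}\le C\tau\cdot\tau^{1/2}\cdot r^{1/2}\cdot r^{-4}\tau^{-2}=CK^{-2}r^{-3/2}.$$

Now sum over $r=K,2K,4K,\dots$. The lateral traces of $V=p+\sum_kV_k$ are therefore $O(K^{-7/2})$ in $L^2(0,T)$.

**• Polynomial approximation in time.** We claim that there is $C'$ such that, for $j\ge C'K^2$, the $j$th Chebyshev coefficient of $V:[0,T]\to H^2$ is $O(j^{-L})$ for every $L$, uniformly in $K$.

The time factors of $p$ are bounded on the Bernstein ellipse of $[0,T]$ with parameter $e^{1/\kappa}$. So their coefficients are $O(e^{-j/\kappa})$, and $j/\kappa\ge j^{5/12}$.

For $V_k$, substitute $t=T\sin^2(\theta/2)$ with $|\theta|\le\pi$, and then $\theta=\sqrt{\tau_k}\,s$. The amplitude is supported in a bounded $s$-interval, on which all $s$-derivatives of $t/\tau_k$ are bounded. By (4.4), all $s$-derivatives of the amplitude are bounded in $H^2$. The phase is

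$$j\sqrt{\tau_k}\Big(\pm s-\frac{\lambda_1K^2}{j}\,\frac t{\tau_k}\Big).$$

For $j\ge C'K^2$ the derivative of the bracket has modulus at least $1/2$. Repeated integration by parts gives $O((j\sqrt{\tau_k})^{-L})$ for every $L$. Since $j\sqrt{\tau_k}\ge j^{3/4}$ and there are fewer than $j$ modes, the claim follows.

Truncating the series gives a polynomial $\tilde V$ in $t$, of degree $O(K^2)$, with

$$\|\tilde V-V\|_{C^1([0,T];H^2)}\le CK^{-4}.$$

On $[0,T]$ we have $\|\tilde V\|_{H^2}\le CK$. Bernstein's growth inequality then bounds $\|\tilde V\|_{H^2}$ and $\|\mathcal L\tilde V\|$ by $e^{CK^2}$ on $D_{3\rho}$. By (4.1) and (4.5), $\tilde R=\mathcal L\tilde V$ satisfies

$$\int_0^T\|\tilde R\|\,dt+\sup_{[T/4,3T/4]}\|\tilde R\|\le CK^{-7/2}.$$

Apply the two-constants theorem in the upper and lower half-discs of radius $\min(T/4,\rho)$ about $T/2$. The harmonic measure of the arc, seen from $T/2+\mathrm iy$, is $O(|y|)$. Together with the bound on $D_{3\rho}$, this gives

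$$\|\tilde R(T/2+\mathrm iy)\|\le CK^{-7/2}e^{CK^2|y|}\qquad(|y|<3\rho).$$

**• Assembly.** Apply Lemma 4 to $\tilde R$ in the $L^2$ norm, with $t_0=T/2$, $a=0$, and a large fixed multiple of $K$ in place of $K$. We obtain $\tilde z$ with $\mathcal L\tilde z=\tilde R$ and $\|\tilde z(T/2)\|\le CK^{-7/2}$. The energy estimate on the real axis gives $\|\tilde z(0)\|\le CK^{-7/2}$.

Next, $Bf-f_t$ is smooth in $x$ and vanishes at both ends, so its norm $\|\cdot\|_*$ is bounded on $D_{3\rho}$. Apply Lemma 4 in this norm, with $t_0=0$ and $a=-P_Kh$, which is allowed by (4.2). We obtain $z$ with $\mathcal Lz=Bf-f_t$ and

$$\|z(0)+P_Kh\|\le CK^{-1}\Big(\sum_{k>K}k^{-6}\Big)^{1/2}\le CK^{-7/2}.$$

Set $W=f+z-\tilde V+\tilde z$. Then $\mathcal LW=F$, the growth bound holds, and the lateral traces of $W$ are those of $-\tilde V$. By (4.2) and (4.6),

$$W(0)=h-P_Kh-(P_{K_1}-P_K)h+O(K^{-7/2})=O(K^{-7/2})\quad\text{in }L^2.$$

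Replacing $W(t)$ by $\frac12\big(W(t)+\overline{W(\bar t)}\big)$ makes it real for real $t$. ∎

### 4.3 Exact solutions of the Manakov system

*Proof of Theorem 2.* We solve the equation in the $x$ direction by a Cauchy–Kovalevskaya argument. The equation $\mathcal F_\nu(V)=0$ is equivalent to

$$V_{xx}=G_\nu(V):=-\nu_1^{-1}\big(JV_t+\nu_2\mathcal N(V)\big).$$

For $\gamma\ge1$, let $\mathcal A$ be the Banach space of holomorphic functions on $\Omega_\rho$, real at real points, with finite norm

$$\|w\|_{\mathcal A}=\sum_{j\ge0}\frac{(\rho/2)^j}{j!}\sup_{\Omega_\rho}e^{-(\gamma+j)|x|}|\partial_t^jw|.$$

By Leibniz's rule, multiplication is continuous on $\mathcal A$. A bounded holomorphic function on $\Omega_{2\rho}$ acts as a multiplier with norm independent of $\gamma$.

Let $\mathcal Kw=\int_0^x(x-y)w(y,t)\,dy$, integrated along the segment. If $|w|\le e^{a|x|}$, then $|\mathcal Kw|\le a^{-2}e^{a|x|}$. Hence, on $\mathcal A$,

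$$\|\mathcal K\|\le\gamma^{-2},\qquad\|\mathcal K\partial_t\|\le C\sup_{j\ge1}\frac j{(\gamma+j)^2}\le\frac C\gamma.$$

Take $W$ from Proposition 2. Put $\nu=\lambda+\delta\mu$ and $w_0=\delta\big(W(0,t)+xW_x(0,t)\big)$, and consider

$$w=w_0+\mathcal K\big[G_\nu(U+w)-G_\lambda(U)\big]. \tag{4.7}$$

The right side is a smooth function of $(w,w_0,\nu)$ near $(0,0,\lambda)$. Fix $\gamma$ so large that its derivative in $w$ at that point has norm at most $1/2$. We have $\|w_0\|_{\mathcal A}\le\delta e^{C_2K^2}$ for some $C_2$. When this is small, the implicit function theorem gives a solution of (4.7) of size $O(\delta e^{C_2K^2})$. It differs by $O(\delta^2e^{2C_2K^2})$ from the solution of the linearization of (4.7).

The same operator bounds hold for continuous functions on $[0,\pi]\times D_\rho$ that are holomorphic in $t$. So the linearized equation has a unique solution in that space too. Since $\mathcal LW=F$, this solution is $\delta W$. Thus $\tilde U=U+w$ solves $\mathcal F_\nu(\tilde U)=0$, and

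$$|w|_\rho\le C\delta e^{C_2K^2},\qquad\sup_\Omega|w-\delta W|\le C\delta^2e^{2C_2K^2}.$$

Let $K$ be the largest integer with $e^{C_2K^2}\le\varepsilon^{-1/4}$, and put $\delta=c\varepsilon K^{7/2}$ with $c$ small. Then $K^2\asymp|\log\varepsilon|$ and $w=\delta W+o(\varepsilon)$ uniformly on $\Omega$. Hence $\|w\|_\Gamma\le\varepsilon$. Also $|w|_\rho\to0$, so $(\tilde U,\nu)\in\mathcal W(\rho,M)$ for small $\varepsilon$.

By (2.2), $F$ is not identically zero. Test $\mathcal LW=F$ against a fixed smooth function that is compactly supported in the interior of $\Omega$ and not orthogonal to $F$. This gives $\|W\|_\Omega\ge c$, and so $\|w\|_\Omega\ge c\delta$. ∎

## 5 Data-driven parameter discovery of the Manakov system

### 5.1 The unconstrained IPINN

Some restriction on the network is necessary, even with clean data and exact integrals in the loss.

**Theorem 3.** *Let $(U,\lambda)\in\mathcal W(\rho,M)$. There is $r>0$ such that, for all $|\nu-\lambda|<r$, $\ell\ge1$, $\beta\ge0$ and $N_a>0$,*

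$$\inf\Big\{\|\hat U-U\|_\Gamma^2+\|\mathcal F_\nu(\hat U)\|_\Omega^2+Loss_a+\frac\beta2\Big(|\mathbf w|^2+\sum|\mathbf W|^2\Big)\Big\}=0.$$

*The infimum is over networks with arbitrary widths, weights, biases and slopes.*

*Proof.* Apply Lemma 3 with $V=U$, $v_0=0$ and $g=F_{\nu-\lambda}$. Then $U+v$ solves the system with coefficients $\nu$ and equals $U$ on $\Gamma$. Polynomials are dense in $C([0,T];H^2)\cap C^1([0,T];L^2)$: take Bernstein polynomials in $t$ and approximate their coefficients in $H^2$. By Lemma 2, networks approximate every polynomial in $C^2(\Omega)$. So the first two terms can be made arbitrarily small.

Two changes leave such a network's output unchanged. First replace each neuron of the last hidden layer by $k$ copies, and divide the outgoing weights by $k$. This divides $|\mathbf w|^2$ by $k$. Then divide all hidden weights and biases by $k'$, and multiply the slopes by $k'$. Choosing $k$ and then $k'$ large makes the remaining terms arbitrarily small. ∎

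This degeneracy is consistent with the large errors reported in [6] for $\beta=0$. It also explains why Step 3 of the algorithm bounds the slopes.

### 5.2 The regularized IPINN with noisy data

Put

$$r_N=\frac{\sigma(\log N)^{7/4}}{\sqrt N},\qquad\mathrm{Error}=\min\big\{1,\ |\hat\lambda-\lambda|+\|\hat U-U\|_{\infty,2}\big\}.$$

**Theorem 4.** *For all large $N$ and all $\sigma\in[N^{-1},1]$, the following hold, with suprema over $(U,\lambda)\in\mathcal W(\rho,M)$.*

*(a) Variant I satisfies $\sup\mathbb E\,\mathrm{Error}^2\le Cr_N^2$.*

*(b) Variant II satisfies $\sup\mathbb E\,\mathrm{Error}^2\le Cr_N^2\log N$.*

*(c) If $\mathcal W(4\rho,M/2)$ is not empty, then every estimator, neural or otherwise, satisfies*

$$\sup\mathbb E\min\{1,|\hat\lambda_i-\lambda_i|^2\}\ge cr_N^2\quad(i=1,2),\qquad\sup\mathbb E\min\{1,\|\hat U-U\|_\Omega^2\}\ge cr_N^2.$$

Donoho [21] showed that, for linear problems, a modulus of continuity governs the minimax risk. We follow this principle and control the nonlinear terms.

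*Proof.* Put $\varepsilon=\sigma/\sqrt N$, so that $N^{-3}\le\varepsilon^2\le N^{-1}$. Let $n=\lceil C_3\log N\rceil$, with $C_3$ large in terms of $b$.

*The noise.* Consider the sample vectors of functions that are polynomials of degree at most $Cn$ on each edge. They form a space of dimension $O(n)$. By the chi-square tail bound, there is an event $\mathcal E$ of probability at least $1-N^{-3}$ on which $\|\xi\|_N\le3$ and the projection of $\xi$ onto this space has norm at most $C\sqrt{n/N}$. On $\mathcal E$, Lemma 1(1) gives

$$|\langle\sigma\xi,h\rangle_N|\le C\varepsilon\sqrt n\,\|h\|_N+Ce^{-n}|h|_\rho \tag{5.1}$$

for all bounded holomorphic $h$ on $\Omega_\rho$ at once. The complement of $\mathcal E$ contributes at most $\varepsilon^2$ to $\mathbb E\,\mathrm{Error}^2$.

*Proof of (b).* This part applies to both variants, and we work on $\mathcal E$. Comparison with $\mathbf w=0$ gives $\beta|\hat{\mathbf w}|^2\le C$. By Lemma 2(1), $|\hat U|_\rho\le CN^{(b+1)/2}$. For large $C_3$, it follows that

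$$e^{-n}\big(|\hat U-U|_\rho+|\mathcal F_{\hat\lambda}(\hat U)|_{\rho/2}\big)\le\varepsilon^2.$$

Now compare with $\theta^\circ=(\mathbf w^\circ,\lambda)$ in the grid configuration, where $\mathbf w^\circ$ comes from Lemma 2(2) with $V=U$. Its penalties are $O(N^{-3})$. Since $\sigma N^{-2}\le\varepsilon^2$, its loss is at most $\sigma^2\|\xi\|_N^2+C\varepsilon^2$. Expanding the square and using (5.1),

$$\|\hat U-U\|_N^2+\|\mathcal F_{\hat\lambda}(\hat U)\|_f^2\le C\varepsilon\sqrt n\,\|\hat U-U\|_N+C\varepsilon^2.$$

Both norms on the left are therefore $O(\varepsilon\sqrt n)$. By Lemma 1(3), so are the integral norms. Theorem 1 gives $\mathrm{Error}\le Cn^{9/4}\varepsilon$, which proves (b). With Lemma 1(2) it also gives

$$|\hat\lambda-\lambda|+\|\hat U-U\|_{C^2(\Omega)}\le Cn^9\varepsilon. \tag{5.2}$$

*Proof of (a).* The hidden penalties are now constant, so we drop them. Write $\theta=(\mathbf w,\nu)$, and let $\hat\theta$ be the output. Define $Loss_0$ by replacing $\mathcal F_\nu(\mathbf w\varphi)$ in the loss with its linearization $\mathcal L(\mathbf w\varphi-U)-F_{\nu-\lambda}$. For an increment $h=(\mathbf w,\mu)$, put

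$$\mathcal Th=\big(\mathbf w\varphi,\ \mathcal L(\mathbf w\varphi)-F_\mu,\ \sqrt{\beta/2}\,\mathbf w\big).$$

We view $\mathcal Th$ in the Euclidean space with squared norm $\|\cdot\|_N^2+\|\cdot\|_f^2+|\cdot|^2$. For large $C_3$ we have $e^{-n}|\mathbf w\varphi|_\rho\le\varepsilon|\mathcal Th|$. Apply Lemma 1 and Proposition 1, and absorb a term $Cn^{7/4}e^{-n}|\mu|$. This gives

$$|\mu|\le Cn^{7/4}|\mathcal Th|,\qquad\|\mathbf w\varphi\|_{\infty,2}\le C\big(|\mu|+n|\mathcal Th|\big),\qquad\|\mathbf w\varphi\|_{C^2(\Omega)}\le Cn^8|\mathcal Th|. \tag{5.3}$$

In particular $\mathcal T$ is injective. By Lemma 2(2),

$$Loss_0(\theta^\circ+h)=|\mathcal Th-(\sigma\xi,0,0)-e_0|^2,$$

where $e_0$ is deterministic and $|e_0|\le C\varepsilon$. Let $h_0=(\mathbf w_0,\mu_0)$ be the unconstrained minimizer. Then $\mathcal Th_0$ is the orthogonal projection of $(\sigma\xi,0,0)+e_0$ onto the range of $\mathcal T$.

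By (5.3), each coordinate of $\mu_0$ is the inner product of $(\sigma\xi,0,0)+e_0$ with a deterministic vector of norm at most $Cn^{7/4}$. Hence

$$\mathbb E|\mu_0|^2\le Cn^{7/2}\varepsilon^2. \tag{5.4}$$

On $\mathcal E$, the identity $|\mathcal Th_0|^2=\langle\sigma\xi,\mathbf w_0\varphi\rangle_N+\langle e_0,\mathcal Th_0\rangle$ and (5.1) give $|\mathcal Th_0|\le C\varepsilon\sqrt n$. By (5.3), the point $\theta_0=\theta^\circ+h_0$ then satisfies (5.2) as well. In particular it is a competitor in Step 5.

By (2.1) and (5.2), at both $\hat\theta$ and $\theta_0$,

$$|Loss-Loss_0|\le Cn^{27}\varepsilon^3\le\varepsilon^2$$

for large $N$. Consequently

$$|\mathcal T(\hat\theta-\theta_0)|^2=Loss_0(\hat\theta)-Loss_0(\theta_0)\le3\varepsilon^2.$$

Apply (5.3) to $\hat\theta-\theta_0$ and then to $\hat\theta-\theta^\circ$. We obtain

$$|\hat\lambda-\lambda|\le|\mu_0|+Cn^{7/4}\varepsilon,\qquad\|\hat U-U\|_{\infty,2}\le C\big(|\hat\lambda-\lambda|+n^{3/2}\varepsilon\big).$$

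Together with (5.4), this proves (a).

*Proof of (c).* We use Le Cam's two-point argument. Fix $(U,\lambda)\in\mathcal W(4\rho,M/2)$, and apply Theorem 2 with $\mu$ the $i$th unit vector. By Lemma 1(3), $\|\tilde U-U\|_N\le3\varepsilon$. The two laws of the data are therefore Gaussian, with covariance $\sigma^2I$ and means at distance at most $3\sigma$. Every test between them errs, under one of the two laws, with probability at least $\mathbb P(N(0,1)>3/2)$.

Since $|\log\varepsilon|\asymp\log N$, the two values of $\lambda_i$ differ by at least $cr_N$. The two waves differ by at least $cr_N$ in $\|\cdot\|_\Omega$. Given an estimator, consider the test that selects the nearer alternative. Whenever this test errs, the estimation error is at least $cr_N/2$. ∎

### 5.3 Vector solitons, breathers and rogue waves

The waves studied in [6] are real analytic. So each is holomorphic and bounded on some $\Omega_{4\rho}$, and only (2.2) needs checking.

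Condition (2.2) holds, for some $M$, as soon as $\partial_t|q_1|^2\ne0$ at one corner. Indeed, (1.1) gives

$$\partial_t|q_1|^2=-2\lambda_1\operatorname{Im}(\bar q_1q_{1xx}).$$

Suppose that $\mu_1q_{1xx}+\mu_2(|q_1|^2+|q_2|^2)q_1=0$ at that corner. Multiplying by $\bar q_1$ and taking imaginary parts gives $\mu_1=0$. Then $\mu_2=0$, because $q_1\ne0$ there.

None of the eight waves has a stationary $|q_1|$. By analyticity, Theorems 1–4 apply to each of them on almost every window.

They also apply to the window used for parameter discovery in [6]. That experiment uses the vector RW I of Guo and Ling [2] on $[-3,6]\times[-\frac12,\frac12]$. With $P=972t^2+810tx+675x^2$, this wave has $|q_1|=\frac3{10}\sqrt{a_1^2+a_2^2}\,/a_3$, where

$$\begin{aligned}a_1&=P+450\sqrt3\,t-2625\sqrt3\,x+5000,\\ a_2&=\sqrt3\,P-4050t-3375x,\\ a_3&=P-900\sqrt3\,t-1500\sqrt3\,x+3125.\end{aligned}$$

At the corner $(-3,-\frac12)$,

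$$\begin{aligned}(a_1,a_2,a_3)&=(12533+7650\sqrt3,\ 12150+7533\sqrt3,\ 10658+4950\sqrt3),\\ \partial_t(a_1,a_2,a_3)&=(-3402+450\sqrt3,\ -4050-3402\sqrt3,\ -3402-900\sqrt3).\end{aligned}$$

Hence

$$\partial_t\log|q_1|=\frac{a_1\partial_ta_1+a_2\partial_ta_2}{a_1^2+a_2^2}-\frac{\partial_ta_3}{a_3}=-0.244\ldots+0.257\ldots>0.$$

Table 1 summarizes this section.

**Table 1.** Accuracy of parameter discovery from initial and Dirichlet data.

| Method | Result |
|---|---|
| IPINN with weight decay [6] | numerical evidence, no error bound |
| Unconstrained IPINN (Theorem 3) | loss has infimum zero on an open set of coefficients |
| Variant II (Theorem 4b) | error at most $C\sigma(\log N)^{9/4}/\sqrt N$ |
| Variant I (Theorem 4a) | error at most $C\sigma(\log N)^{7/4}/\sqrt N$ |
| Any estimator (Theorem 4c) | worst-case error at least $c\sigma(\log N)^{7/4}/\sqrt N$ |

## 6 Conclusions and discussions

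Under the corner condition, noisy initial and Dirichlet samples of an analytic Manakov wave determine the wave and both coefficients with minimax error of order $\sigma(\log N)^{7/4}/\sqrt N$. The information comes from regularity. Nearby wrong coefficients fit the same data, but only with a solution that is not analytic. Weight decay and bounded hidden layers exclude such solutions. This gives a rigorous and quantitatively sharp form to the effect that Pu and Chen observed.

The proofs do not use integrability or the sign of $\lambda_2$. They hold for any number of components, with different constants.

The results have several limits. They are asymptotic in $N$, and the values of $\beta$ in the algorithm are much smaller than those tried in [6]. They concern near-minimizers of the loss, and do not show that Adam or L-BFGS finds one. The constants depend on $T$, so the long-time training problem raised in [6] is not addressed. We have run no numerical experiments. It remains open whether the extra factor $(\log N)^{1/2}$ for variant II can be removed, and what the rate is when (2.2) fails.

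## References

[1] S. V. Manakov, On the theory of two-dimensional stationary self-focusing of electromagnetic waves, Sov. Phys. JETP 38 (1974) 248–253.

[2] B. Guo, L. Ling, Rogue wave, breathers and bright-dark-rogue solutions for the coupled Schrödinger equations, Chin. Phys. Lett. 28 (2011) 110202.

[3] F. Baronio, A. Degasperis, M. Conforti, S. Wabnitz, Solutions of the vector nonlinear Schrödinger equations: evidence for deterministic rogue waves, Phys. Rev. Lett. 109 (2012) 044102.

[4] M. Raissi, P. Perdikaris, G. E. Karniadakis, Physics-informed neural networks, J. Comput. Phys. 378 (2019) 686–707.

[5] A. D. Jagtap, K. Kawaguchi, G. E. Karniadakis, Locally adaptive activation functions with slope recovery for deep and physics-informed neural networks, Proc. R. Soc. A 476 (2020) 20200334.

[6] J. Pu, Y. Chen, Data-driven vector localized waves and parameters discovery for Manakov system using deep learning approach, arXiv:2109.09266.

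[7] M. Á. Alejo, L. Cossetti, L. Fanelli, C. Muñoz, N. Valenzuela, Error bounds for physics informed neural networks in nonlinear Schrödinger equations placed on unbounded domains, arXiv:2409.17938.

[8] N. Doumèche, G. Biau, C. Boyer, On the convergence of PINNs, arXiv:2305.01240.

[9] Y. Zhang, Q. Tao, Beyond field accuracy: two-axis diagnosis of inverse-PINN parameter error, arXiv:2608.15373.

[10] J. Webb, C. Cartis, Robust and accurate physics-informed neural networks, arXiv:2612.19408.

[11] Y. Sun, D. Mukherjee, Y. Atchadé, On the estimation rate of Bayesian PINN for inverse problems, arXiv:2406.14808.

[12] Y. Atchadé, D. Mukherjee, PDE-constrained inverse problems at the $\sqrt n$ rate via debiased physics-informed neural networks, arXiv:2609.12301.

[13] O. Imanuvilov, M. Yamamoto, One-dimensional coefficient inverse problems by transformation operators, arXiv:2407.12205.

[14] N. Flyer, B. Fornberg, On the nature of initial-boundary value solutions for dispersive equations, SIAM J. Appl. Math. 64 (2003) 546–564.

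[15] P. Scholl, A. Bacho, H. Boche, G. Kutyniok, Symbolic recovery of differential equations: the identifiability problem, arXiv:2210.08342.

[16] L. N. Trefethen, Approximation Theory and Approximation Practice, SIAM, 2013.

[17] L. Kuipers, H. Niederreiter, Uniform Distribution of Sequences, Wiley, 1974.

[18] H. N. Mhaskar, Neural networks for optimal approximation of smooth and analytic functions, Neural Comput. 8 (1996) 164–177.

[19] I. Lasiecka, R. Triggiani, Optimal regularity, exact controllability and uniform stabilization of Schrödinger equations with Dirichlet control, Differential Integral Equations 5 (1992) 521–535.

[20] H. L. Montgomery, R. C. Vaughan, Hilbert's inequality, J. London Math. Soc. (2) 8 (1974) 73–82.

[21] D. L. Donoho, Statistical estimation and optimal recovery, Ann. Statist. 22 (1994) 238–270.
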